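\documentclass[letterpaper,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Anomalous quantum reflection of Bose-Einstein condensates\\ as a pressure effect: the exact threshold law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the threshold law of quantum reflection for a repulsive condensate from the three-dimensional, time-dependent Gross-Pitaevskii equation. The law has no adjustable parameter, and its error is bounded uniformly in time. The number of lost atoms is proportional to the impulse that the condensate would deliver to a hard wall, so the reflection probability at zero velocity is neither zero nor unity. For flat condensates we obtain the impulse exactly at any interaction strength. In the Thomas-Fermi regime the anomaly sets in at twice the speed of sound. We discuss how far the existing measurements test these results.
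\end{abstract}
\maketitle

\section{Introduction}
A slow atom can be turned back by the purely attractive Casimir-van der Waals potential of a surface. For a single atom of wave number $k$, the probability of this quantum reflection obeys the threshold law $\R_1(k)=1-4bk+\dots$, where $-b$ is the imaginary part of the atom-surface scattering length \cite{FriTro}. Condensates behave differently. Pasquini et al. \cite{Pas1,Pas2} found that their reflection probability $\R(k)$ stops rising below a few mm/s, and suggested that the speed of sound then takes over the role of the incident velocity.

Scott et al. \cite{Sco} simulated the collision and found that slow clouds fragment. The analytical descriptions are models, and they disagree at $k\to0$. A static mean-field potential added to the surface potential gives a dip followed by $\R\to1$ \cite{Pas2}. The damping theory of Jurisch and Rost \cite{JurRos} describes a fall to zero. In the self-screening model of Jurisch \cite{Jur}, an atom tunnels twice through a frozen piece of the density profile, with a fitted width and cutoff. This gives $\R=|T|^4\R_1$, which vanishes as $k^4$.

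Here we keep the full nonlinear dynamics in three dimensions. For a surface potential of range $\beta$, with $b\propto\beta$, we prove that
\begin{equation}
\R(k)=1-4b\,k_{\rm eff}(k)+O(\beta^{3/2}),
\label{law}\end{equation}
where $2\hbar k_{\rm eff}$ is the impulse per atom on a hard wall. No expansion in the interaction is made. We bound $k_{\rm eff}$ from both sides for clouds of any shape. This excludes both $\R(0)=0$ and $\R(0)=1$ for small $\beta$. For flat clouds, the geometry considered in \cite{Jur}, we compute $k_{\rm eff}$ exactly, Eqs. (\ref{exact}) and (\ref{closed}). For a cloud released far from the surface we also obtain $\R(k)$ to all orders in $\beta$, Eq. (\ref{far}).

A link between loss and force is known for one particle: the low-lying gravitational states above a mirror all decay at the rate $2b/\hbar$ times the weight \cite{Vor}. The relation between two-body loss and Tan's contact \cite{BraHam} has the same structure. For nonlinear waves, the closest rigorous result known to us concerns fast solitons, where the linear transmission coefficient is recovered \cite{HMZ}. In the slow collisions treated below, the interaction changes the leading term.

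\section{Threshold law of a Bose-Einstein condensate}
We set $\hbar=2m=1$, write ${\bf r}=(x,y)$ with $y\in\mathbb R^2$, and place the vacuum at $x>0$. The condensate obeys
\begin{equation}
i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=-\nabla^2+V(x),\qquad V(x)=\beta^{-2}U(x/\beta),
\label{gp}\end{equation}
with $g>0$. The profile $U(s)$ is nondecreasing, equals a constant $-q^2<0$ for $s<0$, and is $O(s^{-4})$ as $s\to\infty$. We put $Q=q/\beta$. This class contains the step used in \cite{Jur}, $U=-\theta(-s)$. It also contains the Casimir-van der Waals potential, continued by a constant below an arbitrarily deep cutoff.

The initial state is $\psi_0=e^{-ikx}A({\bf r})$, where $k\ge0$ and $A$ is real, smooth and compactly supported in $x>0$. The atom number and the internal energy per atom are
\begin{equation}
N=\int A^2,\qquad \varepsilon=\frac1N\int\Big(|\nabla A|^2+\frac g2A^4\Big).
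\end{equation}
The number of atoms lost to the surface is $N_{\rm S}(t)=\int_{x<0}|\psi|^2$, and $\R=1-N_{\rm S}(\infty)/N$ is the surviving fraction. Constants $C$ and $O$-terms may depend on $U,g,A,k$, but not on $\beta$ or $t$.

The length $b$ comes from the solution of $u''=Uu$ that equals $u_0e^{-iqs}$ for $s<0$. At large $s$ this solution is asymptotically linear, and its slope is nonzero because it carries a current. We normalize it by $u=s-\alpha+O(s^{-1})$, $u'=1+O(s^{-2})$. Conservation of ${\rm Im}(\bar uu')$ gives
\begin{equation}
b\equiv-\beta\,{\rm Im}\,\alpha=\beta q|u_0|^2 .
\label{b}\end{equation}
For the step, $u=s+i$ on $s>0$, and $b=\beta$.

\subsection{Stability of the dynamics}
We first show that an approximate solution stays close to the true one, however deep the potential is. Derivatives in $y$ commute with $H$, so we use the norms
\begin{equation}
\|f\|=\|(1-\nabla_y^2)f\|_{L^2(\mathbb R^3)},\qquad
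\tn{f}=\sup_{t\ge0}\|f(t)\|+\Big(\int_0^\infty\|f(t)\|_\infty^2\,dt\Big)^{1/2}.
\end{equation}

D'Ancona and Selberg \cite{DS} proved the following. If a real potential on the line differs from a step by a function $V_1$ with $(1+x^2)V_1\in L^1$, then the absolutely continuous part of its propagator maps $L^1$ to $L^\infty$ with norm at most $C|t|^{-1/2}$. Our $-\partial_x^2+V$ has no eigenvalues, because $V\ge-Q^2$ and no solution of energy $\ge-Q^2$ is square integrable on $x<0$. The bound therefore holds for the whole propagator. It is invariant under $x\to\beta x$, $t\to\beta^2t$, so $C$ does not depend on $\beta$.

The kernel of $(1-\nabla_y^2)^{-2}e^{it\nabla_y^2}$ is bounded by $C(1+|t|)^{-1}$. Hence $(1-\nabla_y^2)^{-2}e^{-itH}$ maps $L^1$ to $L^\infty$ with norm at most $C|t|^{-1/2}(1+|t|)^{-1}$, which is integrable in $t$. The $TT^*$ argument \cite{Tao} and Young's inequality give the first of the estimates
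\begin{equation}
\tn{e^{-itH}f}\le C\|f\|,\qquad \int_0^\infty\|f_1f_2f_3\|\,dt\le C\,\tn{f_1}\,\tn{f_2}\,\tn{f_3}.
\label{str}\end{equation}
The second follows from $\|f_1f_2\|\le C(\|f_1\|_\infty\|f_2\|+\|f_1\|\,\|f_2\|_\infty)$. The first also holds for a constant potential.

Now let $\Phi$ be a trial function with $\tn\Phi\le M$, and define its defect by
\begin{equation}
\delta=\|\Phi(0)-\psi_0\|+\int_0^\infty\big\|(i\partial_t-H-g|\Phi|^2)\Phi\big\|\,dt .
\end{equation}
Take an interval starting at $t_0$ on which $\int\|\Phi\|_\infty^2dt\le\epsilon^2\le M^2$. By Duhamel's formula and the product estimate, the norm $z=\tn{\psi-\Phi}$ on this interval obeys
\[
z\le C\big(\|\psi(t_0)-\Phi(t_0)\|+\delta\big)+C\big(\epsilon Mz+Mz^2+z^3\big).
\]
For $C\epsilon M\le1/4$ and a small first bracket, the Duhamel map is a contraction, and $z$ is at most $2C$ times that bracket. The number of intervals needed to cover $t\ge0$ depends only on $M$. Consequently
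\begin{equation}
\tn{\psi-\Phi}\le C(M)\,\delta\qquad\text{for }\delta\le\delta_0(M).
\label{stab}\end{equation}
The function $\psi$ so constructed is the usual finite-energy solution, since $\||\psi|^2\psi\|_{H^1}\le3\|\psi\|_\infty^2\|\psi\|_{H^1}$. By Eq. (\ref{str}) it approaches a solution of the linear equation as $t\to\infty$. The limit $N_{\rm S}(\infty)$ then exists by linear scattering theory \cite{DavSim}.

\subsection{The condensate at a hard wall}
For $V=0$, every solution $\phi$ of Eq. (\ref{gp}) with Schwartz initial data satisfies $\int_0^\infty\|\phi\|_\infty^2dt<\infty$ \cite{LinStr,Tao}. Let $\Gamma$ be either $\nabla$ or ${\bf r}+2it\nabla=e^{ir^2/4t}\,2it\nabla\,e^{-ir^2/4t}$. Both commute with $i\partial_t+\nabla^2$, and Moser's inequality gives $\|\Gamma^j(|\phi|^2\phi)\|_2\le C_j\|\phi\|_\infty^2\|\Gamma^j\phi\|_2$. By Gronwall's lemma all $\|\Gamma^j\phi\|_2$ stay bounded. Thus
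\begin{equation}
\phi(t)=e^{it\nabla^2}f(t),
\label{profile}\end{equation}
where $f(t)$ is bounded in the Schwartz space and has a limit as $t\to\infty$.

The hard-wall solution is the $\phi$ whose initial value is the odd extension of $\psi_0$ in $x$. On odd functions, the free kernel in $x$ is bounded by $Ct^{-3/2}|xx'|$. Using this for $t\ge1$, and the mean value theorem for $t\le1$, we get for all $j$ and $l$
\begin{equation}
\|\partial_x^{2j}\phi(x,\cdot,t)\|_{H^l(\mathbb R^2)}\le C_{jl}\,|x|\,(1+t)^{-3/2}.
\label{odd}\end{equation}
We define
\begin{equation}
h(y,t)=\partial_x\phi(0,y,t),\qquad I(t)=\int_0^tdt'\int d^2y\,|h|^2,\qquad \hat E=i\partial_t+\nabla_y^2 .
\end{equation}
Differentiating the equation for $\phi$ at $x=0$ gives $\hat Eh=-\partial_x^3\phi$ and $\hat E^2h=\partial_x^5\phi-6g|h|^2h$. By Eq. (\ref{odd}), $h$, $\hat Eh$ and $\hat E^2h$ are $O((1+t)^{-3/2})$ in every $H^l(\mathbb R^2)$. They vanish at $t=0$, so these bounds survive when we put $h=0$ for $t<0$.

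\subsection{The wave that enters the surface}
Choose a smooth function $\eta$ supported in $(-\frac12,\frac12)$ with $\eta(0)=1$. By Fourier transformation in $y$ and $t$ we define
\begin{equation}
Z=\beta u_0\,\eta(\hat E/Q^2)\,\exp\!\Big[-ix\sqrt{Q^2+\hat E}\,\Big]\,h .
\end{equation}
This is a square-integrable solution of $i\partial_tZ=(-\nabla^2-Q^2)Z$ on $\mathbb R^3$, and it contains only negative normal momenta. At $x=0$,
\begin{equation}
Z=\beta u_0(h+d_1),\qquad \partial_xZ=-iqu_0(h+d_2),\qquad d_j=\big[\eta_j(\hat E/Q^2)-1\big]h,
\label{trace}\end{equation}
where $\eta_1=\eta$ and $\eta_2(s)=\eta(s)\sqrt{1+s}$.

After conjugation with $e^{it\nabla_y^2}$, the operator $\eta_j(\hat E/Q^2)$ is a convolution in time. Its kernel decreases rapidly, has unit integral and has width $Q^{-2}$. In each space $L^p_tH^l_y$, $1\le p\le\infty$, the norms of $d_j$ and $\hat Ed_j$ are therefore at most $CQ^{-2}$ times those of $\hat Eh$ and $\hat E^2h$. So they are $O(\beta^2)$.

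The wave $Z$ lies in $x>0$ as $t\to-\infty$ and in $x<0$ as $t\to+\infty$. Integrating its current $-2\,{\rm Im}(\bar Z\partial_xZ)$ through $x=0$, and using Eq. (\ref{b}), we find
\begin{equation}
\int_{x<0}|Z(t)|^2=2b\int_{-\infty}^tdt'\int d^2y\;{\rm Re}\big[\overline{(h+d_1)}\,(h+d_2)\big]=2b\,I(t)+O(\beta^3).
\label{flux}\end{equation}
The same computation applies to $(1-\nabla_y^2)Z$. It gives $\|\theta(-x)Z(0)\|=O(\beta^{3/2})$ and, with Eq. (\ref{str}), $\tn Z=O(\beta^{1/2})$.

We now join $Z$ to $\phi$. Let $\chi(x)$ be smooth, equal to 1 for $x\le1$ and to 0 for $x\ge2$. Let $\tilde u(s)=u(s)-s$, which is bounded for $s>0$. Our trial function is $\Phi=Z$ for $x<0$ and $\Phi=\phi+B_1+B_2$ for $x>0$, with
\begin{equation}
B_1=\chi(x)\,\beta\,\tilde u(x/\beta)\,h,\qquad B_2=\chi(x)\,u_0\,(\beta d_1-iqx\,d_2).
\end{equation}
By Eq. (\ref{trace}), $\Phi$ and $\partial_x\Phi$ are continuous at $x=0$. Moreover $\tn{B_1+B_2}=O(\beta)$, $\tn\Phi\le C$ and $\|\Phi(0)-\psi_0\|=O(\beta^{3/2})$.

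For $x<0$ the only residual is $-g|Z|^2Z$, which contributes $O(\beta^{3/2})$ to $\delta$. For $x>0$, the equation $u''=Uu$ implies $(\partial_x^2-V)\beta\tilde u(x/\beta)=xV$. Therefore
\begin{align}
(i\partial_t-H-g|\Phi|^2)\Phi={}&g\big(|\phi|^2\phi-|\Phi|^2\Phi\big)
+\big[(2\chi'\tilde u'+\beta\chi''\tilde u)h+\beta\chi\tilde u\,\hat Eh\big]\nonumber\\
&-V\,(\phi-\chi xh)+(\hat E+\partial_x^2-V)B_2 ,
\end{align}
with $\tilde u$ and $\tilde u'$ taken at $x/\beta$. We have $|V|\le C\beta^2(\beta+x)^{-4}$, and the four terms contribute to $\delta$ as follows.
\begin{enumerate}
\item The first gives $O(\beta)$ by Eq. (\ref{str}).
\item The second gives $O(\beta)$, because $\tilde u'=O(\beta^2)$ where $\chi'\ne0$.
\item Equation (\ref{odd}) implies $\|\phi-\chi xh\|_{H^2_y}\le Cx^3(1+t)^{-3/2}$; use $j=1$ for $x\le1$ and $j=0$ for $x\ge1$. Since $\|x^3V\|_{L^2(0,\infty)}=O(\beta^{3/2})$, the third gives $O(\beta^{3/2})$.
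\item Since $\|(\beta+x)V\|_{L^2(0,\infty)}=O(\beta^{-1/2})$, the bounds on $d_j$ and $\hat Ed_j$ show that the fourth gives $O(\beta^{3/2})$.
\end{enumerate}
Hence $\delta=O(\beta)$. By Eq. (\ref{stab}), $\psi$ differs from $Z$ on $x<0$ by $O(\beta)$ in $L^2$, while $Z$ itself is $O(\beta^{1/2})$. Equation (\ref{flux}) now yields our central result,
\begin{equation}
\sup_{t\ge0}\big|N_{\rm S}(t)-2b\,I(t)\big|\le C\beta^{3/2}\qquad\text{for all sufficiently small }\beta .
\label{main}\end{equation}

On a bounded time interval, Eq. (\ref{main}) also holds when a trap $W({\bf r})$ acts on $x>0$. We require $W$ to be smooth, even in $x$, and bounded together with its derivatives. One includes $W$ in the equation for $\phi$, cuts $h$ off smoothly after the interval, and treats $W(\psi-\Phi)$ as a source in the proof of Eq. (\ref{stab}). The only new residual is $W(B_1+B_2)=O(\beta)$.

\subsection{The impulse}
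We return to $W=0$. Put $n=|\phi|^2$ and $p={\rm Im}(\bar\phi\,\partial_x\phi)$. Up to divergences in $y$,
\begin{equation}
\partial_tn+2\partial_xp=0,\qquad\partial_tp+\partial_x\Pi=0,\qquad \Pi=2|\partial_x\phi|^2-\tfrac12\partial_x^2n+\tfrac g2n^2 .
\label{balance}\end{equation}
At the wall $\Pi=|h|^2$. Thus $|h|^2$ is the pressure and $I$ is the impulse. In ordinary units, Eq. (\ref{main}) states that the loss is $2b/\hbar$ times the impulse.

With $P=\int_{x>0}p$ we have $I(t)=P(t)+Nk$. This proves Eq. (\ref{law}), with
\begin{equation}
k_{\rm eff}=\frac{I(\infty)}{2N}=\frac12\Big(k+\frac{P(\infty)}N\Big).
\label{keff}\end{equation}
The positive quantity $\int_{x>0}xn$ has the time derivative $2P$, so $P(\infty)\ge0$. Energy conservation gives $P^2\le N^2(k^2+\varepsilon)$. Therefore
\begin{equation}
\frac k2\le k_{\rm eff}\le k_*\equiv\frac{k+\sqrt{k^2+\varepsilon}}2 .
\label{upper}\end{equation}

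At $k=0$ the interaction enforces a loss. Let $N\sigma^2=\int r^2A^2$, with the origin on the wall, and put $\zeta=x+2\sigma$. All integrals in this paragraph run over $x>0$. Equation (\ref{balance}) and Hardy's inequality $\int|\partial_x\phi|^2\zeta^{-2}\ge\frac94\int n\zeta^{-4}$ give
\[
\frac d{dt}\int\frac x\zeta\,p=2\sigma\int\Big(\frac{2|\partial_x\phi|^2}{\zeta^2}-\frac{3n}{\zeta^4}+\frac{gn^2}{2\zeta^2}\Big)\ge g\sigma\int\frac{n^2}{\zeta^2}.
\]
The integral on the left starts at zero. It tends to $P(\infty)$, because by Eq. (\ref{odd}) the atoms leave every layer of finite thickness. The virial identity reads $\partial_t^2\int r^2n=\int(8|\nabla\phi|^2+6gn^2)\le12N\varepsilon$. Hence $\int r^2n\le N\sigma_t^2$ with $\sigma_t^2=\sigma^2+6\varepsilon t^2$, and at least $3N/4$ atoms lie in $r<2\sigma_t$. By the Schwarz inequality, $\int n^2\zeta^{-2}$ is at least a constant times $N^2\sigma_t^{-5}$. Integrating over time we obtain
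\begin{equation}
C_0\,\frac{gN}{\sigma^3\sqrt\varepsilon}\le k_{\rm eff}(0)\le\frac{\sqrt\varepsilon}2,
\label{zero}\end{equation}
with an absolute constant $C_0>0$. For a cloud of given shape and position, both sides grow as $\sqrt{gN}$ at strong interaction, that is, as the speed of sound. This confirms the suggestion of \cite{Pas1}.

\subsection{Release from a large distance}
Now let $\beta$ be arbitrary, and move the initial cloud away from the surface by a distance $D\to\infty$. In this subsection $\phi$ denotes the solution with initial value $\psi_0$ and no surface, and $\phi_D$ is its translate. We choose $\Phi=\phi_D$ for $t\le T$ and $\Phi=e^{-i(t-T)H}\phi_D(T)$ for $t>T$. By Eq. (\ref{str}), $\tn\Phi$ is bounded independently of $T$ and $D$.

Before $T$ the residual is $-V\phi_D$, whose contribution to $\delta$ vanishes as $D\to\infty$. After $T$ the contribution is at most $C\int_T^\infty\|\Phi\|_\infty^2dt$. On bounded intervals, $\Phi$ approaches the free linear evolution by Duhamel's formula. At later times $\|\Phi\|_\infty\le C(t-T)^{-3/2}\|\phi(T)\|_1$, uniformly in $D$. With Eq. (\ref{profile}) it follows that
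\[
\limsup_{D\to\infty}\delta\le C\int_T^\infty\|e^{it\nabla^2}f(T)\|_\infty^2\,dt=O(T^{-2}).
\]
A linear packet that comes from infinity is reflected mode by mode. We apply Eq. (\ref{stab}), let $D\to\infty$ and then $T\to\infty$, and obtain
\begin{equation}
\lim_{D\to\infty}\R(k)=\int d\lambda\,\rho(\lambda)\,\R_1(k-\lambda).
\label{far}\end{equation}
Here $\rho$ is the normalized distribution of normal wave numbers after free expansion of the cloud at rest, and $\R_1=1$ for negative arguments.

Since $\int\lambda\rho=0$ and $\int\lambda^2\rho\le\varepsilon$, we have $\int(k-\lambda)_+\rho\le k_*$. For the step, $\R_1(k)=(\sqrt{1+\beta^2k^2}-\beta k)^4$ is decreasing and convex on $k\ge0$. The curve (\ref{far}) is then nonincreasing in $k$, and Jensen's inequality gives
\begin{equation}
\lim_{D\to\infty}\R(k)\ge\R_1(k_*)\qquad\text{for all }\beta,\ k,\ g .
\label{jensen}\end{equation}

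\section{Reflection probability of a flat condensate}
We now take the amplitude $A(x,Y)$ with $Y=y/L$, and evaluate $k_{\rm eff}$ and $\rho$ for $L\to\infty$. Neither quantity depends on $\beta$. The cloud occupies $x\ge D>0$, where $D$ is arbitrary, so it may be dense when it strikes the surface.

\subsection{Reduction to one dimension}
In the variables $(x,Y)$ the transverse kinetic term is $O(L^{-2})$. On bounded time intervals, Gronwall's lemma in Sobolev norms shows that $\phi$ converges, with its derivatives and moments, to the solution of the one-dimensional equation with $Y$ as a parameter. We must show that this limit commutes with $t\to\infty$.

We use a propagation observable of the type introduced by Graf \cite{Graf}. With $\xi=x/2t$, let $M_G=\int[G(\xi)n+G'(\xi)(p-\xi n)]$. Equation (\ref{balance}) gives
\begin{equation}
\frac{dM_G}{dt}=\frac1t\int G''(\xi)\Big(|(\partial_x-i\xi)\phi|^2+\frac g4n^2\Big)-\frac1{16t^3}\int G''''(\xi)\,n .
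\label{graf}\end{equation}
This holds in free space, and on $x>0$ with a hard wall if $G'(0)=0$. For $G=\xi^2$, the conserved energy minus $M_G$ is
\[
\mathcal E(t)=\int\Big(|(\partial_x-i\xi)\phi|^2+|\nabla_y\phi|^2+\frac g2n^2\Big)\ge0 .
\]
So $\mathcal E$ decreases, and $\int_T^\infty\frac{dt}t\int\big(|(\partial_x-i\xi)\phi|^2+\frac g4n^2\big)\le\mathcal E(T)/2$.

For $T\ge1$ put $\delta_T^2=\mathcal E(T)/N+1/T$, and choose $G=\sqrt{\xi^2+\delta_T^2}$. Then $0<G''\le\delta_T^{-1}$ and $|G''''|\le3\delta_T^{-3}$, so $M_G$ changes by less than $N\delta_T$ after time $T$. Also $|M_G-P|\le N\delta_T+\sqrt{N\mathcal E}\le2N\delta_T$ for $t\ge T$. Hence
\begin{equation}
0\le P(\infty)-P(T)\le5N\delta_T .
\end{equation}
In free space, with $k=0$ and smooth compactly supported $G$, the same reasoning shows that $N^{-1}\int G(x/2T)\,n(T)$ differs from $\int G\rho$ by at most $C_G(\delta_T+\delta_T^2)$.

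In one dimension the term $\nabla_y\phi$ is absent, and Eq. (\ref{graf}) gives $d\mathcal E/dt\le-\mathcal E/t$. Therefore $\lim_{L\to\infty}\delta_T^2=O(1/T)$, and the two limits commute for both $P$ and $\rho$.

\subsection{The exact impulse}
The one-dimensional equation is integrated by the Zakharov-Shabat system
\begin{equation}
\partial_xw=\begin{pmatrix}i\lambda/2&\Omega\\ \bar\Omega&-i\lambda/2\end{pmatrix}w,\qquad \Omega=\sqrt{g/2}\;\phi|_{t=0}.
\label{zs}\end{equation}
Let $w=(e^{i\lambda x/2},0)$ to the right of the support of $\Omega$. To its left, $w=(a_1e^{i\lambda x/2},a_2e^{-i\lambda x/2})$, with entire functions $a_1(\lambda)$ and $a_2(\lambda)$. The Zakharov-Manakov formula, proved with a uniform error bound in \cite{DZ}, states that
\begin{equation}
2t\,|\phi(2t\lambda,t)|^2\to\frac1{\pi g}\ln|a_1(\lambda)|^2\qquad(t\to\infty),
\label{zm}\end{equation}
uniformly in $\lambda$. The flat cloud therefore has
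\begin{equation}
\rho(\lambda)=\frac1{\pi g\mathcal N}\int d^2Y\,\ln|a_1(\lambda)|^2\Big|_{k=0},\qquad\mathcal N=\int dx\,d^2Y\,A^2 .
\label{rho}\end{equation}
This is the known rapidity distribution of a classical field \cite{Bez}. By the trace formulas \cite{FT}, its moments of order 0, 1 and 2 are $1$, $0$ and $\varepsilon$, the last taken at $L=\infty$. The factor $e^{-ikx}$ replaces $a_1(\lambda)$ by $a_1(\lambda+k)$.

From here on, $a_1$ and $a_2$ belong to the moving cloud, and $\gamma=a_2/a_1$. The hard wall requires the coefficient $a_{\rm odd}$ of the odd extension \cite{AS}. For odd $\Omega$, the function $w^-(x)=w(-x,-\lambda)$ also solves Eq. (\ref{zs}), and it equals $(e^{i\lambda x/2},0)$ on the far left. For real $\lambda$ the form $\overline{w^-_1}w_1-\overline{w^-_2}w_2$ does not depend on $x$. Evaluating it on the far left and at $x=0$ gives
\begin{equation}
a_{\rm odd}(\lambda)=a_1(\lambda)\,\overline{a_1(-\lambda)}\,\Big[1-\gamma(\lambda)\overline{\gamma(-\bar\lambda)}\Big].
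\label{factor}\end{equation}
Since $\mathcal E\to0$, we have $P-\int\xi n\to0$, and $\int\xi^2n$ stays bounded. By Eq. (\ref{zm}), each column $Y$ thus contributes $(\pi g)^{-1}\int_0^\infty\lambda\ln|a_{\rm odd}|^2d\lambda$ to the final momentum. The first two factors of Eq. (\ref{factor}) contribute $\int|\lambda-k|\rho\,d\lambda$ to $P(\infty)/N$.

To treat the last factor, note that
\[
\partial_x(|w_1|^2-|w_2|^2)=-{\rm Im}\,\lambda\;(|w_1|^2+|w_2|^2).
\]
For ${\rm Im}\,\lambda\ge0$ we therefore have $|w_1|>|w_2|$ everywhere. At $x=D$ this means $|\gamma|<e^{-D\,{\rm Im}\lambda}$. On the real axis $\gamma$ decreases faster than any power, because $\Omega$ is smooth. By the Phragm\'en-Lindel\"of theorem it does so in the whole upper half-plane. The logarithm of the bracket in Eq. (\ref{factor}) is analytic there, and we may rotate its integral to $\lambda=is$, where the bracket equals $1-|\gamma(is)|^2$. Inserting the result into Eq. (\ref{keff}) gives
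\begin{equation}
k_{\rm eff}=\int d\lambda\,(k-\lambda)_+\,\rho(\lambda)+\Lambda,\qquad
\Lambda=-\frac1{\pi g\mathcal N}\int d^2Y\int_0^\infty ds\,s\ln\big(1-|\gamma(is)|^2\big).
\label{exact}\end{equation}
This formula holds for every $g$, $k$ and $D$. Let $\bar n$ be the mean column density, that is, $\mathcal N$ divided by the area that the cloud covers in $Y$. The bound on $\gamma$ gives
\begin{equation}
0\le\Lambda\le\frac1{4\pi g\bar nD^2}\sum_{j\ge1}j^{-3}<\frac{0.096}{g\bar nD^2}.
\label{lambda}\end{equation}

The first term of Eq. (\ref{exact}) does not depend on $D$, and it is exactly what Eq. (\ref{far}) gives at first order in $b$. So a cloud that strikes the surface while dense loses as many atoms as one that has first become dilute, up to $\Lambda$. At this order, any screening by the density in front of the surface is confined to $\Lambda$, and the bound (\ref{lambda}) decreases as the interaction grows.

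\subsection{Thomas-Fermi regime}
We finally stretch the cloud, $A=A_1(x/\ell,Y)$ with $\ell\to\infty$. Then $\Lambda=O(\ell^{-3})$. For $k=0$, the matrix in Eq. (\ref{zs}) has the eigenvalues $\pm\frac12\sqrt{2gA^2-\lambda^2}$.

Near each value of $X=x/\ell$ one can choose a norm on $\mathbb C^2$ in which the growth rate of $w$ exceeds the largest real part of these eigenvalues by an arbitrarily small amount. Finitely many such norms cover the cloud, and changing between them costs a factor independent of $\ell$. We also have the uniform bound $\ln|a_1|\le\int|\Omega|dx$. Hence $\limsup_{\ell\to\infty}\rho\le\rho_{\rm TF}$ pointwise, where
\begin{equation}
\rho_{\rm TF}(\lambda)=\frac{\int dX\,d^2Y\,(2gA_1^2-\lambda^2)_+^{1/2}}{\pi g\int dX\,d^2Y\,A_1^2}.
\label{tf}\end{equation}
Both $\rho$ and $\rho_{\rm TF}$ have unit integral, and $\rho$ and its second moment are bounded uniformly in $\ell$. It follows that $\rho\to\rho_{\rm TF}$ in $L^1$, also with the weight $|\lambda|$.

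Let $n_0$ be the peak density and $c=\sqrt{gn_0/m}$ the speed of sound. The support of $\rho_{\rm TF}$ is $|\lambda|\le K$, where $K=\sqrt{2gn_0}$, or $2mc/\hbar$ in ordinary units. For every density profile we conclude that $k_{\rm eff}=k$ when $v=\hbar k/m\ge2c$, and that $k_{\rm eff}>k$ when $v<2c$.

Equation (\ref{tf}) is continuous in the profile, so we may let $A_1^2$ approach an inverted parabola. Then
\begin{equation}
\rho_{\rm TF}(\lambda)=\frac{15}{16K}\Big(1-\frac{\lambda^2}{K^2}\Big)_+^2,
\label{parab}\end{equation}
which agrees with the scaling solution for a freely expanding flat cloud \cite{CD}. Inserted into Eq. (\ref{far}), it gives the whole reflection curve for a distant release. Inserted into Eqs. (\ref{exact}) and (\ref{law}), it gives the threshold law for any release distance,
\begin{equation}
1-\R\simeq\frac{4mb}\hbar\Big[v+\frac c{16}\,(1-\nu)_+^4\,(5+4\nu+\nu^2)\Big],\qquad\nu=\frac v{2c}.
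\label{closed}\end{equation}
Here $\simeq$ means that the ratio of the two sides tends to one when first $\beta\to0$, then $L\to\infty$, then $\ell\to\infty$, and the profile approaches the parabola. The curve rises monotonically as $v$ is lowered, and it ends at $1-\R(0)\simeq5mbc/4\hbar$.

\section{Comparison with the experiment}
The experiments \cite{Pas1,Pas2} lie outside the limits in which our formulas are proved. The clouds were not flat, and the trap stayed on. For solid silicon, $b=0.79\,\mu$m \cite{Jur} and $c\approx0.6$ mm/s \cite{Pas1} give $bK\approx0.34$, which is not very small. The numbers in this section are therefore estimates.

The onset $2c$ is about $1.2$ mm/s for the condensates of \cite{Pas1}, and about $2.1$ mm/s for those of \cite{Pas2}. Saturation was observed below about $2$ and $2.5$ mm/s, respectively. The velocity scale is thus obtained without a fit.

The height of the measured plateau is not reproduced. With the Thomas-Fermi value $\varepsilon=K^2/7$, Eq. (\ref{jensen}) gives $\R\gtrsim0.3$ at $1$ mm/s, whereas $0.10$ to $0.15$ was measured \cite{Pas1}. The observed probabilities fall below theory at high velocities too, which has been attributed to stray electric fields \cite{Pas2}. The trap also keeps pushing the atoms against the surface, and this adds to the impulse.

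Equation (\ref{main}) suggests a more direct test. For a cloud held against the surface, the wall force balances the trap force. The loss rate per atom should then be $2bm\omega_x^2\langle x\rangle/\hbar$, with $\langle x\rangle=5R_x/16$ for half a Thomas-Fermi ellipsoid of radius $R_x$. For the two surface traps of \cite{Pas1}, a scattering length of $2.75$ nm gives $R_x\approx46$ and $21\,\mu$m. The corresponding initial lifetimes are about $290$ and $80$ ms, against measured values of $170$ and $23$ ms. The trap centre in that experiment lay slightly behind the surface, which increases the force and shortens both lifetimes.

\section{Conclusion}
Within Gross-Pitaevskii theory, a weakly absorbing surface removes atoms in proportion to the impulse it receives. The surface enters only through the single-atom length $b$, and the condensate only through its pressure on a hard wall. The anomaly arises because a repulsive cloud exerts this pressure even when its centre of mass is initially at rest. For small $\beta$, neither the vanishing reflection probability of the self-screening model \cite{Jur} nor the return to unity of the static mean-field model \cite{Pas2} occurs in the full dynamics.

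For flat clouds the loss is fixed by the rapidity distribution. When $\Lambda$ is negligible, the first-order curve satisfies $\R''(k)=-4b\rho(k)$, so a reflection experiment would measure that distribution. Dense collisions with $bK$ of order one, and quantum fluctuations beyond the mean field, are not covered by our analysis.

\end{document}
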